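\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\qq}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathfrak c}

\begin{document}

\title{Universal tree-graded spaces by iterated gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Osin and Sapir on the existence,
the embedding property and the uniqueness of the universal tree-graded
space with prescribed pieces. All three parts are derived from two
elementary operations, gluing at points and completing an increasing
union. The pieces need not be homogeneous, and the branching degree can
be any infinite cardinal.
\end{abstract}

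\maketitle

\section{Introduction}

A tree-graded space, in the sense of Dru\c tu and Sapir \cite{DS}, is a
complete geodesic space whose simple loops are confined to distinguished
subsets, the pieces, any two of which share at most one point. The main
examples are asymptotic cones of relatively hyperbolic groups. A
tree-graded space without pieces is an $\R$-tree. Mayer, Nikiel and
Oversteegen \cite{MNO} showed that there is exactly one complete
$\R$-tree of a given constant valency, and Dyubina and Polterovich
\cite{DP} realized it as a space of functions. Osin and Sapir \cite{OS}
extended this picture to spaces with pieces and used it to identify
asymptotic cones. Independently, Sisto \cite{Si} compared tree-graded
asymptotic cones up to bi-Lipschitz equivalence and described them
explicitly.

The purpose of this paper is to simplify the proof of the main theorem
of \cite{OS}. It concerns the following class of spaces.

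\begin{defn}
Let $\qq$ be a set of complete geodesic metric spaces, each with more
than one point.\footnote{One-point pieces affect neither of the axioms
$(T_1)$, $(T_2)$ below, so we discard them. The set $\qq$ may be empty.}
A \emph{$\qq$-tree} is a non-empty tree-graded space each of whose pieces
is isometric to a member of $\qq$.
\end{defn}

The complement of a point $x$ in a $\qq$-tree splits into
\emph{branches}. There is one for each piece containing $x$, and one for
each connected component that meets no such piece. Every branch has a
\emph{type} (Definition \ref{branch}). A $\qq$-tree has \emph{degree at
most $\kappa$} if it has at most $\kappa$ branches of each type at each
point, and it is \emph{$\kappa$-universal} if all these numbers equal
$\kappa$.

\begin{thm}\label{main}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item A $\kappa$-universal $\qq$-tree exists.
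\item Every $\qq$-tree of degree at most $\kappa$, and in particular
every $\qq$-tree of cardinality at most $\kappa$, embeds isometrically in
a $\kappa$-universal one, with pieces mapped onto pieces.
\item Between any two $\kappa$-universal $\qq$-trees there is an isometry
that matches their pieces and takes a prescribed point to a prescribed
point.
\end{enumerate}
\end{thm}

For $\kappa=\cc=2^{\aleph_0}$ and homogeneous pieces, this contains
\cite[Theorem 1.2]{OS}, together with the sharper forms of parts (2) and
(3) given in \cite[Theorem 5.10]{OS}.

Most of the proof in \cite{OS} goes into an explicit model, the tree
product. This is a space of functions, built with the help of the
universal $\R$-tree. One has to prove the triangle inequality,
completeness and homogeneity for it, classify its geodesics, and then
analyze its bigons and triangles. Parts (2) and (3) are obtained
afterwards by Zorn's lemma.

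We use no such model. Our building block is a \emph{string}, that is, a
segment in which some subsegments have been replaced by pieces. Starting
with an arbitrary $\qq$-tree, we glue $\kappa$ strings of each type to
every point, do the same at the points just created, and so on, taking
completions at limit ordinals. After $\omega_1$ steps the union is
already complete. This proves (2), and (1) is the case where we start
with a point. For (3) we run the same process inside two universal
$\qq$-trees. Homogeneity becomes a consequence of (3), and the universal
$\R$-tree is the case $\qq=\emptyset$ rather than an ingredient. The only
result on tree-graded spaces that we quote is Lemma \ref{DS}, an
equivalent form of the definition.

Several ideas below come from earlier work. Types are due to Osin and
Sapir, as is the way of extending an isometry by matching geodesics of
equal type, which we use in (3). Projections come from \cite{DS}, and
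formula \eqref{proj} is taken as their definition in \cite{Si}. Subtrees
and strings are metric analogues of the $A$-sets and cyclic chains of
Whyburn \cite{Wh}. Obtaining completeness from a chain of length
$\omega_1$ is a standard device. For $\R$-trees, transfinite gluing
appears in \cite[Appendix]{St}, and subtrees of the universal tree
indexed by countable ordinals are studied in \cite{Az}.

Section \ref{prel} deals with subtrees and projections. Strings are
constructed in Section \ref{strings}, and branches are defined in Section
\ref{local}. The two operations are treated in Section \ref{ops}. In
Section \ref{univ} we prove Theorem \ref{main} and recover the
bi-Lipschitz invariance that \cite{OS} reads off from the tree product.

\section{Preliminaries}\label{prel}

\noindent{\bf Notation.}
All metrics are denoted by $d$, and geodesics are parameterized by
length. An \emph{arc} is an injective path, and a \emph{simple loop} is a
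subset homeomorphic to a circle. A subset is \emph{geodesic} if any two
of its points are joined by a geodesic inside it. We freely use two facts
from general topology. The image of a path with distinct endpoints
contains an arc joining them, and the components of an open subset of a
geodesic space are open and path connected.

\medskip

\noindent{\bf Tree-graded spaces.}
A complete geodesic space with a given family of closed geodesic subsets,
called \emph{pieces}, is \emph{tree-graded} if
\begin{enumerate}
\item[$(T_1)$] distinct pieces share at most one point;
\item[$(T_2)$] each simple loop formed by three geodesics lies in a piece.
\end{enumerate}

\begin{lem}[{\cite[Proposition 2.17]{DS}}]\label{DS}
In a tree-graded space, each simple loop lies in a piece.
\end{lem}

An \emph{isomorphism} of $\qq$-trees is a surjective isometry inducing a
bijection between their pieces. A \emph{subtree} of a $\qq$-tree is a
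non-empty closed geodesic subset that contains every piece with which it
shares two points. Points and pieces are subtrees. A subtree, with the
pieces it contains, is again a $\qq$-tree, and a subtree of a subtree is
a subtree.

\medskip

\noindent{\bf Projections.}
A map $r$ from a metric space $X$ to a subset $A$ is a \emph{projection}
if it fixes $A$ pointwise and
\begin{equation}\label{proj}
d(x,y)=d(x,r(x))+d(r(x),r(y))+d(r(y),y)
\end{equation}
whenever $r(x)\ne r(y)$. Such a map is $1$-Lipschitz and locally constant
outside the closed set $A$. Also $d(x,a)=d(x,r(x))+d(r(x),a)$ for all
$a\in A$, so $r(x)$ is the unique point of $A$ nearest to $x$.

\begin{lem}\label{loop}
If a projection $r\colon X\to A$ is not constant on a simple loop $L$,
then $L\subseteq A$.
\end{lem}

\begin{proof}
Suppose that $L\setminus A$ has a component $J$. Then $r$ is constant on
$\overline J$, so $\overline J\neq L$. Hence $\overline J$ is an arc. Its
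two endpoints lie in $A$ and are fixed by $r$, a contradiction.
\end{proof}

\begin{lem}\label{sub}
Let $A$ be a subtree of a $\qq$-tree $X$.
\begin{enumerate}
\item[(a)] Every arc with endpoints in $A$ lies in $A$.
\item[(b)] All paths from a point $x$ to $A$ first meet $A$ at the same
point $r_A(x)$.
\item[(c)] The map $r_A$ is a projection. It satisfies \eqref{proj} for
all $x,y$ that do not lie in one component of $X\setminus A$, and it is
constant on each piece not contained in $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Otherwise some subarc meets $A$ exactly in its two endpoints.
Together with a geodesic in $A$ it forms a simple loop. The piece
containing this loop shares two points with $A$ but does not lie in $A$,
which is impossible.

(b) Two paths from $x$, stopped at different first points in $A$, would
together contain an arc violating (a).

(c) By (b), $r_A$ is constant on each component of $X\setminus A$. If
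$x,y$ are not in one such component, every geodesic from $x$ to $y$ meets
$A$, first at $r_A(x)$ and last at $r_A(y)$. This gives \eqref{proj}. It
also shows that a piece containing points with different projections
contains these projections, and so lies in $A$.
\end{proof}

\section{Strings of metric spaces}\label{strings}

\begin{defn}[{\bf Patterns and hulls}]
A \emph{pattern} is a segment $[0,\ell]$, $\ell>0$, with a family of
non-degenerate subsegments $[a_i,b_i]$, $i\in I$, having disjoint
interiors. Each subsegment is labeled by the isometry class of a triple
$(Q_i,p_i,q_i)$, where $Q_i\in\qq$, $p_i,q_i\in Q_i$ and
$d(p_i,q_i)=b_i-a_i$. The \emph{nodes} of the pattern are the points of
the compact set $N=[0,\ell]\setminus\bigcup_i\,]a_i,b_i[$.

A geodesic $\gamma\colon[0,\ell]\to X$ in a $\qq$-tree \emph{crosses} a
piece $P$ if they share two points. In that case $\gamma^{-1}(P)$ is a
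segment $[a,b]$ by Lemma \ref{sub}(a), and we label it by
$(P,\gamma(a),\gamma(b))$. These segments form the \emph{pattern of
$\gamma$}. The \emph{hull} $H(\gamma)$ is the union of $\gamma$ and the
pieces it crosses.
\end{defn}

The pattern of $\gamma$ depends only on its endpoints $x$ and $y$.
Indeed, by Lemma \ref{sub}, $\gamma$ crosses $P$ exactly when
$r_P(x)\ne r_P(y)$, and then it enters $P$ at $r_P(x)$ and leaves at
$r_P(y)$.

\begin{defn}[{\bf Strings}]
The \emph{string} $S(\tau)$ of a pattern $\tau$ is the disjoint union of
$N$ and the spaces $Q_i$, with $p_i$ identified with the node $a_i$ and
$q_i$ with the node $b_i$. Its \emph{origin} is the node $0$.

Regard a node $t$ as a one-point space $Q_t$ with $a_t=b_t=p_t=q_t=t$,
and call the spaces $Q_i$, $i\in I\sqcup N$, \emph{blocks}. They are
linearly ordered: for $i\ne j$ put $i<j$ if $b_i\le a_j$. For $k\in I$
let $\pi_k\colon S(\tau)\to Q_k$ fix $Q_k$, send the earlier blocks to
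$p_k$, and send the later blocks to $q_k$. Let $m\colon S(\tau)\to\R$ be
equal on the block $Q_i$ to the Lebesgue measure of $N\cap[0,a_i]$. These
maps respect the identifications. Set
\begin{equation}\label{sum}
d(x,y)=|m(x)-m(y)|+\sum_{k\in I}d(\pi_k(x),\pi_k(y)).
\end{equation}
\end{defn}

The triangle inequality holds term by term, and each block keeps its
metric. The length of a segment between two nodes is the measure of its
set of nodes plus the total length of its labeled subsegments. Therefore
\begin{equation}\label{blocks}
d(x,y)=d(x,q_i)+(a_j-b_i)+d(p_j,y)
\qquad(x\in Q_i,\ y\in Q_j,\ i<j).
\end{equation}
In particular $d$ is finite and vanishes only for $x=y$.

\begin{lem}\label{string}
The string $S(\tau)$ is a $\qq$-tree with pieces $Q_i$, $i\in I$. It is
the hull of a geodesic with pattern $\tau$ issuing from the origin.
\end{lem}

\begin{proof}
Send each node to itself and each $[a_i,b_i]$ to a geodesic from $p_i$ to
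$q_i$ in $Q_i$. By \eqref{blocks} this gives a geodesic
$[0,\ell]\to S(\tau)$, which is the required one, and $S(\tau)$ is a
geodesic space.

If a Cauchy sequence has a subsequence in one block, it converges.
Otherwise \eqref{blocks} shows that its distance to the compact set $N$
tends to $0$, and again it converges.

Axiom $(T_1)$ is clear. On a simple loop some $\pi_k$ is non-constant,
since otherwise $m$ would embed the loop in $\R$ by \eqref{sum}. By
\eqref{blocks} the map $\pi_k$ is a projection, so the loop lies in $Q_k$
by Lemma \ref{loop}.
\end{proof}

\begin{lem}\label{hull}
If a geodesic $\gamma$ in a $\qq$-tree has pattern $\tau$, then
$H(\gamma)$ is a subtree, and there is an isomorphism
$S(\tau)\to H(\gamma)$ taking the origin to $\gamma(0)$.
\end{lem}

\begin{proof}
Identify each node $t$ with $\gamma(t)$ and each $Q_i$, $i\in I$, with
the corresponding crossed piece, so that $p_i=\gamma(a_i)$ and
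$q_i=\gamma(b_i)$. Let $i<j$. The projection onto the block $Q_i$ is
constant on $Q_j$ by Lemma \ref{sub}(c). Following $\gamma$ backwards
from $p_j$, we see that its value is $q_i$. Likewise $Q_i$ projects to
the point $p_j$ of $Q_j$. So for $x\in Q_i$ and $y\in Q_j$ we have
\[
d(x,y)=d(x,q_i)+d(q_i,y)=d(x,q_i)+d(q_i,p_j)+d(p_j,y),
\]
which is \eqref{blocks}. Thus $H(\gamma)$ is isometric to $S(\tau)$, and
hence closed and geodesic.

A piece $P$ sharing two points with $H(\gamma)$ shares an arc with it, by
Lemma \ref{sub}(a). If $\gamma$ did not cross $P$, then
$P\cap H(\gamma)$ would be countable, by $(T_1)$ and the countability of
$I$. So $P$ is one of the $Q_i$.
\end{proof}

\section{Local structure of $\qq$-trees}\label{local}

Let $x$ be a point of a $\qq$-tree $X$. A component of $X\setminus\{x\}$
is a \emph{limit component} if it meets no piece containing $x$. A
\emph{limit pattern} is one with all $a_i>0$. Two limit patterns are
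\emph{equivalent} if they have a common node $t>0$ and the same labeled
subsegments in $[0,t]$.\footnote{This is \cite[Definition 5.3]{OS}, with
a nontrivial initial part understood as one of positive length. It may
contain no labeled subsegment, as for the trivial class in the proof of
\cite[Theorem 6.5]{OS}.}

\begin{lem}\label{germ}
Let $\gamma,\delta$ be geodesics from $x$ to points of a component $C$ of
$X\setminus\{x\}$.
\begin{enumerate}
\item[(a)] If $C$ meets a piece $P$ containing $x$, then $\gamma$ begins
with a non-degenerate segment in $P$. In particular, $P$ is unique.
\item[(b)] If $C$ is a limit component, then $\gamma$ and $\delta$ have
equivalent limit patterns.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The endpoint $y$ of $\gamma$ can be joined to $P$ inside $C$, so
$r_P(y)\ne x$ and $\gamma$ crosses $P$. Uniqueness follows from $(T_1)$.

(b) Both patterns are limit patterns by the definition of a limit
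component. If $\gamma$ and $\delta$ met only at $x$, then an arc in $C$
joining them, and meeting them only at its endpoints, would close up a
simple loop through $x$. The piece containing this loop would meet $C$.
Hence $\gamma(t)=\delta(t)$ for some $t>0$, and the restrictions of
$\gamma$ and $\delta$ to $[0,t]$ have the same pattern. Restriction does
not change the equivalence class: use the node $a_i>0$ if $a_i<t<b_i$ for
some $i$, and the node $t$ otherwise.
\end{proof}

\begin{defn}[{\bf Branches and their types}]\label{branch}
A \emph{branch} at $x$ is a set of one of the following two kinds.
\begin{itemize}
\item A limit component of $X\setminus\{x\}$. Its \emph{type} is the
equivalence class of the pattern of a geodesic from $x$ into it.
\item The union of all components of $X\setminus\{x\}$ that meet a given
piece $P\ni x$. Its \emph{type} is the isometry class of the pointed
space $(P,x)$.
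\end{itemize}
The set $\Theta$ of \emph{types} consists of all classes of limit
patterns and all isometry classes of pairs $(Q,p)$ with $p\in Q\in\qq$.
\end{defn}

By Lemma \ref{germ}, the branches at $x$ partition $X\setminus\{x\}$ into
open sets, and those of the second kind correspond bijectively to the
pieces containing $x$. So the $\cc$-universal $\qq$-trees are exactly the
universal $\qq$-trees of \cite[Definition 5.6]{OS}.

\begin{lem}\label{two}
If $\gamma$ is a geodesic issuing from $x$, then
$H(\gamma)\setminus\{x\}$ lies in one branch at $x$. Consequently a
string has one branch at its origin and at most two at any point.
\end{lem}

\begin{proof}
Let $C$ be the component of $X\setminus\{x\}$ containing
$\gamma\setminus\{x\}$. A piece crossed by $\gamma$ either misses $x$ and
lies in $C$, or contains $x$ and defines the branch containing $C$. For
the second claim, note that a string is covered by the hulls of geodesics
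from any given point to the nodes $0$ and $\ell$.
\end{proof}

By the \emph{type of a string} we mean the type of the branch at its
origin. Every $\theta\in\Theta$ is the type of a string. If $\theta$ is
the class of a limit pattern $\tau$, take $S(\tau)$. If $\theta$ is the
class of $(Q,p)$, take $Q$ itself, viewed as the string of a single
segment labeled by $(Q,p,q)$ for some $q\ne p$.

Given a subtree $A$, we call a branch at a point of $A$ \emph{free over
$A$} if it is disjoint from $A$.

\begin{lem}\label{free}
Let $A$ be a subtree of $X$ and let $a\in A$.
\begin{enumerate}
\item[(a)] The map $B\mapsto B\cap A$ is a type-preserving bijection from
the non-free branches of $X$ at $a$ to the branches of $A$ at $a$.
\item[(b)] The free branches at $a$ partition
$r_A^{-1}(a)\setminus\{a\}$, and each is a union of components of
$X\setminus A$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{sub}(a), the components of $A\setminus\{a\}$ are the
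non-empty sets $C\cap A$, where $C$ is a component of $X\setminus\{a\}$.
A geodesic from $a$ to a point of $C\cap A$ lies in $A$, together with
all pieces it crosses. So by Lemma \ref{germ}, either $C$ and $C\cap A$
are limit components of the same type, or both meet the same piece $P$
with $a\in P\subseteq A$. This proves (a), and shows that every component
in a non-free branch meets $A$.

The free branches at $a$ are therefore made up of exactly those
components of $X\setminus\{a\}$ that miss $A$. These are components of
$X\setminus A$. A point $z\neq a$ lies in one of them if and only if all
paths from $z$ to $A$ pass through $a$, that is, $r_A(z)=a$.
\end{proof}

\section{Gluing and completion}\label{ops}

Let $X$ be a $\qq$-tree, let $(S_j)$ be a family of strings, and let
$x_j\in X$ be points, not necessarily distinct. To \emph{attach} the
strings to $X$ is to identify the origin of each $S_j$ with $x_j$. The
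resulting space $X^+$ carries the usual metric of a gluing at points. It
extends the metrics of $X$ and of the $S_j$, and all other distances are
given by \eqref{proj}, where $r\colon X^+\to X$ collapses each $S_j$ to
$x_j$.

\begin{lem}[{\bf Gluing}]\label{glue}
With the pieces of $X$ and of the $S_j$, the space $X^+$ is a $\qq$-tree
containing $X$ as a subtree. The branches free over $X$ are the sets
$S_j\setminus\{x_j\}$, and their types are those of the $S_j$. At each
point outside $X$ there are at most two branches.
\end{lem}

\begin{proof}
Clearly $X^+$ is geodesic and satisfies $(T_1)$. A Cauchy sequence either
has a subsequence in one $S_j$, or its distance to $X$ tends to $0$; in
both cases it converges. The set $S_j\setminus\{x_j\}$ is open and closed
in $X^+\setminus\{x_j\}$. Since no point disconnects a circle, a simple
loop meeting this set lies in $S_j$. All other simple loops lie in $X$.
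So $X^+$ is a $\qq$-tree, and $X$ and the $S_j$ are subtrees.

Every piece meeting $S_j\setminus\{x_j\}$ lies in $S_j$, so this set is a
union of branches at $x_j$. By Lemmas \ref{two} and \ref{free}(a) it is
one branch, of the stated type. These branches exhaust $X^+\setminus X$.
Finally, $r_{S_j}$ sends $X^+\setminus S_j$ to $x_j$. By Lemma
\ref{free}, at any other point of $S_j$ the space $X^+$ has as many
branches as $S_j$ has, hence at most two.
\end{proof}

\begin{lem}[{\bf Completion}]\label{limit}
Let $\lambda$ be a limit ordinal and let $X_\alpha$, $\alpha<\lambda$, be
$\qq$-trees, each a subtree of the later ones. With the pieces of all the
$X_\alpha$, the completion $X$ of $\bigcup X_\alpha$ is a $\qq$-tree
containing every $X_\alpha$ as a subtree. At each point outside
$\bigcup X_\alpha$ there is just one branch.
\end{lem}

\begin{proof}
The projections $X_\beta\to X_\alpha$, $\beta>\alpha$, agree with one
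another, being nearest point maps. By continuity they extend to a map
$r_\alpha\colon X\to X_\alpha$. It is a projection, because the condition
$r_\alpha(x)\ne r_\alpha(y)$ is open. Hence
$d(x,r_\alpha(x))=d(x,X_\alpha)$ tends to $0$ as $\alpha$ increases. In
particular, any two distinct points have distinct images under some
$r_\alpha$. By Lemma \ref{loop}, every simple loop lies in some
$X_\alpha$, and so in a piece. Any two pieces lie in a common $X_\alpha$,
which gives $(T_1)$.

To show that $X$ is geodesic, it suffices by \eqref{proj} to join each
$r_\alpha(x)$ to $x$ by a geodesic. Choose
$\alpha=\alpha_0\le\alpha_1\le\cdots$ such that the points
$x_n=r_{\alpha_n}(x)$ converge to $x$. Since
$x_n\in X_{\alpha_{n+1}}$, we have
$d(x_n,x_{n+1})=d(x_n,x)-d(x_{n+1},x)$. Thus geodesics from $x_n$ to
$x_{n+1}$ concatenate to a path from $x_0$ to $x$ of length $d(x_0,x)$.

So $X$ is a $\qq$-tree, and the $X_\alpha$ are evidently subtrees. If
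$x\notin\bigcup X_\alpha$, then $X\setminus\{x\}$ is connected, since the
connected set $\bigcup X_\alpha$ is dense in it.
\end{proof}

\section{Universal $\qq$-trees}\label{univ}

Given an increasing family of sets indexed by ordinals, we say that a
point is \emph{born at $\alpha$} if $\alpha$ is the first index at which
it appears.

\begin{proof}[Proof of Theorem \ref{main}]
(1) and (2). Let $X_0$ be a $\qq$-tree of degree at most $\kappa$; for
(1), let it be a point. We define $\qq$-trees $X_\alpha$,
$\alpha\le\omega_1$, each a subtree of the later ones. To obtain
$X_{\alpha+1}$ from $X_\alpha$, attach $\kappa$ strings of each type at
every point born at $\alpha$. At a limit ordinal take the completion of
the union. We claim that $X=X_{\omega_1}$ is $\kappa$-universal.

Every sequence in $\bigcup_{\alpha<\omega_1}X_\alpha$ lies in one of the
complete spaces $X_\alpha$, $\alpha<\omega_1$. So this union is complete,
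and each $x\in X$ is born at some $\alpha<\omega_1$. The space $X_\alpha$
has at most $\kappa$ branches of each type at $x$. This is the hypothesis
if $\alpha=0$, and follows from Lemmas \ref{glue} and \ref{limit}
otherwise. By Lemmas \ref{free}(a) and \ref{glue}, $X_{\alpha+1}$ has
exactly $\kappa$ branches of each type at $x$.

By Lemma \ref{free}(a), it remains to check that every branch $B$ of $X$
at $x$ meets $X_{\alpha+1}$. Take the least $\beta>\alpha$ such that $B$
meets $X_\beta$. As $B$ is open, $\beta$ is not a limit ordinal, say
$\beta=\eta+1$. If $\eta>\alpha$, then $B\cap X_{\eta+1}$ is a branch of
$X_{\eta+1}$ at $x$ that is free over $X_\eta$. This contradicts Lemma
\ref{glue}, since nothing was attached at $x$ at that step. Hence
$\beta=\alpha+1$.

\smallskip

(3) Let $X,X'$ be $\kappa$-universal, and let $x\in X$, $x'\in X'$.
Starting with $A_0=\{x\}$ and $A_0'=\{x'\}$, we construct increasing
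subtrees $A_\alpha\subseteq X$, $A'_\alpha\subseteq X'$ and isomorphisms
$f_\alpha\colon A_\alpha\to A'_\alpha$, each extending the earlier ones,
such that
\begin{enumerate}
\item[(i)] $A_\alpha$ has at most two branches at each point born at
$\alpha$;
\item[(ii)] every branch of $X$ at a point of $A_\alpha$ meets
$A_{\alpha+1}$, and likewise in $X'$.
\end{enumerate}

\emph{Successor step.} Let $a\in A_\alpha$ and $a'=f_\alpha(a)$. If $a$
is born before $\alpha$, then by (ii) no branch at $a$ is free over
$A_\alpha$, and no branch at $a'$ is free over $A_\alpha'$. If $a$ is
born at $\alpha$, then by (i) and Lemma \ref{free}(a) each of $a,a'$ has
exactly $\kappa$ free branches of every type. In both cases we can choose
a type-preserving bijection $B\mapsto B'$ between the free branches at
$a$ and those at $a'$.

For each such $B$ there are geodesics $\gamma_B$ from $a$ into $B$ and
$\gamma_B'$ from $a'$ into $B'$ with the same pattern. For limit
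components, cut two arbitrary geodesics at a node up to which their
patterns agree. For branches defined by pieces $P$ and $P'$, take a
geodesic in $P$ and its image under an isometry $(P,a)\to(P',a')$. Put
\[
A_{\alpha+1}=A_\alpha\cup\bigcup_B H(\gamma_B),\qquad
A'_{\alpha+1}=A'_\alpha\cup\bigcup_B H(\gamma'_B),
\]
where $B$ runs over all branches free over $A_\alpha$. Then (ii) holds.

By Lemma \ref{two}, $H(\gamma_B)\setminus\{a\}\subseteq B$. So by Lemma
\ref{free}(b) each hull projects to its initial point in $A_\alpha$, and
no component of $X\setminus A_\alpha$ meets two hulls. Lemmas
\ref{sub}(c) and \ref{hull} now show that $A_{\alpha+1}$ is the metric
space obtained by attaching the strings $H(\gamma_B)$ to $A_\alpha$. In
particular, it is complete and geodesic. A piece sharing two points with
it shares an arc with it. Such a piece therefore shares two points with
one of the subtrees $A_\alpha$, $H(\gamma_B)$, and lies in that subtree.
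Thus $A_{\alpha+1}$ is a subtree with the pieces described in Lemma
\ref{glue}, and (i) holds for it. In the same way $A'_{\alpha+1}$ is a
subtree, obtained from $A'_\alpha$ by attaching the same strings at the
corresponding points. Hence $f_\alpha$ extends to an isomorphism
$f_{\alpha+1}$.

\emph{Limit step.} Let $A_\lambda$ be the closure of
$\bigcup_{\alpha<\lambda}A_\alpha$. It is the completion of this union,
so it is geodesic by Lemma \ref{limit}. Two distinct points of
$A_\lambda$ have distinct projections to some $A_\alpha$,
$\alpha<\lambda$, so a piece containing both lies in $A_\alpha$ by Lemma
\ref{sub}(c). Thus $A_\lambda$ is a subtree with the pieces described in
Lemma \ref{limit}, and (i) holds for it. Define $A'_\lambda$ in the same
way, and extend $\bigcup f_\alpha$ to $f_\lambda$ by continuity.

Since $X$ is a set, $A_{\alpha+1}=A_\alpha$ for some $\alpha$, and then
also $A'_{\alpha+1}=A'_\alpha$. By (ii) no branch is free over $A_\alpha$
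or over $A'_\alpha$. Lemma \ref{free}(b) gives $A_\alpha=X$ and
$A'_\alpha=X'$, so $f_\alpha$ is the required isomorphism.
\end{proof}

\begin{rem}
Suppose that $\qq$ and all its members have cardinality at most $\cc$.
Then there are at most $\cc$ patterns, and every string has cardinality
$\cc$. Since $\cc^{\aleph_0}=\cc$ and $\aleph_1\le\cc$, the construction
shows that the $\cc$-universal $\qq$-tree has cardinality $\cc$, in
agreement with the standing convention of \cite{OS}.
\end{rem}

The applications in \cite{OS} also use a property of tree products,
\cite[Lemma 6.4]{OS}, to compare universal trees with bi-Lipschitz
equivalent pieces. The construction above gives this comparison as well.

\begin{cor}
Let $\qq=\{Q_k\}_{k\in K}$ and $\qq'=\{Q'_k\}_{k\in K}$, where $K$ and
all $Q_k$ have cardinality at most $\cc$. If there are $L$-bi-Lipschitz
bijections $\phi_k\colon Q_k\to Q_k'$ for some $L\ge1$, then the
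$\cc$-universal $\qq$-tree and the $\cc$-universal $\qq'$-tree are
$L$-bi-Lipschitz equivalent.
\end{cor}

\begin{proof}
Consider patterns labeled by actual triples $(k,p,q)$, $p,q\in Q_k$,
rather than by isometry classes. There are $\cc$ of them. Apply the maps
$\phi_k$ to the labels and rescale each labeled subsegment to its new
length, keeping the Lebesgue measure on the set of nodes unchanged. This
is a bijection $\tau\mapsto\tau'$ onto the analogous patterns over
$\qq'$. By \eqref{sum}, the induced bijections $S(\tau)\to S(\tau')$ are
$L$-bi-Lipschitz.

Run the construction from a point twice, attaching $\cc$ copies of every
$S(\tau)$ in one case and of every $S(\tau')$ in the other. Both families
contain exactly $\cc$ strings of each type, so both results are
$\cc$-universal. The $L$-bi-Lipschitz bijections extend through each
gluing by \eqref{proj}, and through each completion by continuity.
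\end{proof}

\begin{thebibliography}{9}

\bibitem{Az} P. Azuelos, Uncountably many homogeneous real trees with the
same valence, arXiv:2511.03722.

\bibitem{DS} C. Dru\c tu, M. Sapir, Tree-graded spaces and asymptotic
cones of groups (with an appendix by D. Osin and M. Sapir), Topology 44
(2005), 959--1058.

\bibitem{DP} A. Dyubina, I. Polterovich, Explicit constructions of
universal $\R$-trees and asymptotic geometry of hyperbolic spaces, Bull.
London Math. Soc. 33 (2001), 727--734.

\bibitem{MNO} J. Mayer, J. Nikiel, L. Oversteegen, Universal spaces for
$\R$-trees, Trans. Amer. Math. Soc. 334 (1992), 411--432.

\bibitem{OS} D. Osin, M. Sapir, Universal tree-graded spaces and
asymptotic cones, arXiv:1010.3673.

\bibitem{Si} A. Sisto, Tree-graded asymptotic cones, Groups Geom. Dyn. 7
(2013), 697--735.

\bibitem{St} K. Struyve, Rigidity at infinity of trees and Euclidean
buildings, arXiv:1311.1609.

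\bibitem{Wh} G. T. Whyburn, Analytic Topology, Amer. Math. Soc. Colloq.
Publ. 28, 1942.

\end{thebibliography}

\end{document}
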